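\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title[Valuations with an axis of arbitrary dimension]{A Hadwiger theorem for valuations with an axis of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

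\begin{document}

\begin{abstract}
We classify the continuous valuations on convex bodies in $\R^n$ that are invariant under the isometries of the orthogonal complement of a $k$-dimensional subspace, called the axis. No invariance along the axis is assumed. Every such valuation is obtained, through a Steiner-type formula, from a unique valuation on the axis and $n-k$ unique valuations in dimension $k+1$. The case $k=0$ is Hadwiger's theorem, and the translation-invariant case $k=1$ is the representation of zonal valuations by Brauner, Hofst\"atter, and Ortega-Moreno. Reflections can be omitted from the hypothesis exactly when $k<n/2$.

We also answer a question of these authors by describing all continuous, translation-invariant valuations that vanish on the hyperplanes through a fixed line.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K(\R^n)$ be the space of convex bodies (non-empty, compact, convex sets) in $\R^n$, with the Hausdorff metric. A real function $\varphi$ on this space is a \emph{valuation} if
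\[
\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)
\]
for all bodies $K,L$ with convex union. We write $\Val(\R^n)$ for the continuous, translation-invariant valuations and $\Val_i(\R^n)$ for those among them that are homogeneous of degree $i$. Hadwiger~\cite{Had} proved that the rotation invariant elements of $\Val(\R^n)$ are the linear combinations of the intrinsic volumes $V_0,\dots,V_n$, and Alesker~\cite{Ale00} showed that the space of invariant elements remains finite dimensional for every compact group acting transitively on the unit sphere.

The first non-transitive case is the stabilizer $\SO(n-1)$ of the vector $e_n$, whose invariant valuations are called \emph{zonal}. The smooth zonal valuations were described by Schuster and Wannerer~\cite{SW}, and the continuous ones by Knoerr~\cite{KnoZ}, who used principal value integrals. Brauner, Hofst\"atter, and Ortega-Moreno then found a representation by proper integrals. It involves the mixed area measures $S_i(K,\DD,\cdot)=S(K^{[i]},\DD^{[n-i-1]},\cdot)$, where $\DD$ is the unit ball of the orthogonal complement of the axis and $K^{[i]}$ stands for $i$ copies of $K$.

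\begin{thm}[{\cite[Thm.~A]{BHO}}]\label{thm:BHO}
Let $n\ge3$ and $1\le i\le n-1$. The zonal elements of $\Val_i(\R^n)$ are precisely the valuations
\[
K\mapsto\int_{\S^{n-1}}g(u)\,dS_i(K,\DD,u)
\]
with zonal $g\in C(\S^{n-1})$. The valuation determines $g$ up to a multiple of $\pair{e_n}{\cdot}$.
\end{thm}

This theorem has since been transferred to other reference bodies of revolution~\cite{BHO2} and applied to monotone Minkowski valuations~\cite{BO}. In all of these results, the axis is a line and the valuations are invariant under all translations. In this article, we remove both restrictions.

Throughout, the \emph{axis} is a subspace $F\subseteq\R^n$ of dimension $k\in\{0,\dots,n-1\}$, and $m=n-k$. We write points as $(x,y)\in F\oplus F^\perp$ and let $\OO(m)$ act on $y$. The unit balls of $\R^n$ and $F^\perp$ are $\BB$ and $\DD$, the volume of $\DD$ is $\kappa_m$, and $K|E$ is the orthogonal projection of $K$ onto $E$. A valuation is called \emph{axial} if it is continuous and invariant under $\OO(m)$ and under translations by vectors of $F^\perp$.

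Every continuous valuation $\psi_0$ on $F$ gives an axial valuation $\psi_0(K|F)$, so a classification has to admit lower dimensional valuations as free parameters. We show that one dimension more than that of the axis suffices. Fix a unit vector $e\in F^\perp$ and let $M=F\oplus\R e$, with points $(x,t)$. Let $\V$ be the space of continuous valuations on $\K(M)$ that are invariant under translations and reflections of the variable $t$ and that vanish on $F$. (A valuation \emph{vanishes on a subspace} if it is zero on all bodies contained in it.) Put $\V_a=\V\cap\Val_a(M)$; this space is trivial unless $1\le a\le k+1$.

For $K\in\K(\R^n)$, $p\in F^\perp$, and $s>0$, consider the compact, convex, possibly empty set
\[
K_{p,s}=\{(x,t)\in M:\ |t|+|y-p|\le s\text{ for some $y$ with }(x,y)\in K\}.
\]
All valuations are set to zero on the empty set. We will see that every $\psi\in\V$ satisfies a Steiner-type formula
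\begin{equation}\label{eq:Steiner}
\int_{F^\perp}\psi(K_{p,s})\,dp=m!\,\kappa_m\sum_{j=0}^m\frac{s^{m+1-j}}{(m+1-j)!}\,\psi^{(j)}(K),\qquad s>0,
\end{equation}
whose coefficients $\psi^{(j)}$ are axial valuations on $\R^n$. We call them the \emph{lifts} of $\psi$. Our main result is the following.

\begin{thmintro}\label{thm:main}
A function $\varphi:\K(\R^n)\to\R$ is an axial valuation if and only if there exist a continuous valuation $\psi_0$ on $F$ and $\psi_1,\dots,\psi_m\in\V$ such that
\begin{equation}\label{eq:main}
\varphi(K)=\psi_0(K|F)+\sum_{j=1}^m\psi_j^{(j)}(K),\qquad K\in\K(\R^n).
\end{equation}
The valuations $\psi_0,\dots,\psi_m$ are unique. Moreover, $\varphi\in\Val_i(\R^n)$ if and only if $\psi_0\in\Val_i(F)$ and $\psi_j\in\V_{i-j+1}$ for $1\le j\le m$.
\end{thmintro}

For $k=0$, the space $\V$ is spanned by the length. The left side of \eqref{eq:Steiner} is then $2\int_0^sV_n(K+r\BB)\,dr$, so the lifts are multiples of the intrinsic volumes, and Theorem~\ref{thm:main} is Hadwiger's theorem. For $k=1$, it extends Theorem~\ref{thm:BHO} to valuations that need not be invariant under translations along the axis (see Corollary~\ref{cor:disk}).

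\subsection*{Bodies of revolution}
A \emph{body of revolution} is an $\OO(m)$ invariant convex body. In~\cite{BHO}, it is deduced from Theorem~\ref{thm:BHO} that homogeneous zonal valuations are determined by their values on cones of revolution. We proceed in the opposite order and first prove a uniqueness theorem, without using any integral representation of axial valuations.

\begin{thmintro}\label{thm:rev}
An axial valuation that vanishes on all bodies of revolution is zero.
\end{thmintro}

Our definition of axial valuations includes reflections. The next theorem says exactly when they can be left out. In particular, they can be left out in the zonal case $k=1$, $n\ge3$.

\begin{thmintro}\label{thm:SO}
There exists a valuation in $\Val_i(\R^n)$ that is invariant under $\SO(m)$ but not under $\OO(m)$ if and only if $m\le i\le k$. If $k<m$, then every continuous valuation that is invariant under $\SO(m)$ and translations by $F^\perp$ is axial.
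\end{thmintro}

Thus Theorems~\ref{thm:main} and~\ref{thm:rev} hold with $\SO(m)$ in place of $\OO(m)$ if and only if $k<n/2$. For $k\ge n/2$, there are additional valuations that change sign under reflections. We do not classify these.

\subsection*{The Klain--Schneider theorem without symmetry}
Our arguments rest on the following description of \emph{simple} valuations, that is, of valuations vanishing on all hyperplanes.

\begin{thm}[\cite{Kla,Sch96}]\label{thm:KS}
The simple elements of $\Val(\R^n)$ are the valuations $cV_n(K)+\int f\,dS_{n-1}(K,\cdot)$ with $c\in\R$ and odd $f\in C(\S^{n-1})$.
\end{thm}

The proof of Theorem~\ref{thm:BHO} uses an analogue for zonal valuations that vanish on the hyperplanes containing $e_n$ \cite[Thm.~B]{BHO}. In \cite[Sec.~3.2]{BHO}, the even case is treated as well, odd examples that factor through the projection onto $e_n^\perp$ are given, and a characterization without symmetry assumptions is asked for. We show that these examples are the only new ones. This follows from a statement for an arbitrary axis.

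\begin{thmintro}\label{thm:kernel}
Let $1\le i\le m$. A valuation $\varphi\in\Val_i(\R^n)$ vanishes on all $(k+i)$-dimensional subspaces containing $F$ if and only if there is an odd $\chi\in\Val_i(F^\perp)$ such that $\varphi(K)=\chi(K|F^\perp)$ for all $K\in\K(\R^n)$.
\end{thmintro}

\begin{corintro}\label{cor:hyper}
Let $n\ge3$. A valuation $\varphi\in\Val(\R^n)$ vanishes on all hyperplanes containing $e_n$ if and only if
\[
\varphi(K)=cV_n(K)+\int_{\S^{n-1}}f\,dS_{n-1}(K,\cdot)+\int_{\S^{n-1}\cap e_n^\perp}g\,dS^{e_n^\perp}_{n-2}(K|e_n^\perp,\cdot),
\]
where $c\in\R$, the functions $f$ and $g$ are continuous, and both are odd on $\S^{n-1}\cap e_n^\perp$.
\end{corintro}

Here, a superscript indicates the subspace in which an area measure is taken.

\subsection*{Applications}
The lifts of $\V_k$ and $\V_{k+1}$ turn out to be integrals against mixed area measures with $\DD$. This shows what becomes of Theorem~\ref{thm:BHO} for a higher dimensional axis.

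\begin{corintro}\label{cor:disk}
Let $1\le k\le i\le n-1$. A valuation $\varphi\in\Val_i(\R^n)$ is $\OO(m)$ invariant if and only if
\begin{equation}\label{eq:disk}
\varphi(K)=\int_{\S^{n-1}}g(u)\,dS_i(K,\DD,u)+\sum_{a=\max\{1,\,i-m+1\}}^{k-1}\mu_a^{(i-a+1)}(K)
\end{equation}
with an $\OO(m)$ invariant $g\in C(\S^{n-1})$ and $\mu_a\in\V_a$. The $\mu_a$ are unique, and $g$ is unique up to a function $\pair{v}{\cdot}$ with $v\in F$.
\end{corintro}

For $k=1$ the sum is empty, and in view of Theorem~\ref{thm:SO}, we recover Theorem~\ref{thm:BHO}. For $2\le k\le i\le n-2$ the sum cannot be omitted, since $\V_{k-1}$ contains the non-zero valuation $V_{k-1}(L)-V_{k-1}(L|F)$. If $k=2$, it consists of the lift of one Minkowski additive valuation on $\R^3$.

A second consequence is that the invariant valuations of degree $i$ do not depend on $m$ once $m\ge i$.

\begin{corintro}\label{cor:Kubota}
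Let $1\le i\le m$ and let $E\subseteq F^\perp$ be an $i$-dimensional subspace. For every $\OO(m)$ invariant $\varphi\in\Val_i(\R^n)$, there is a unique $\OO(E)$ invariant $\mu\in\Val_i(F\oplus E)$ such that
\[
\varphi(K)=\int_{\OO(m)}\mu\big((\vartheta K)|(F\oplus E)\big)\,d\vartheta,\qquad K\in\K(\R^n).
\]
\end{corintro}

Integration on compact groups is with respect to the Haar probability measure. For $k=0$, the corollary combines Hadwiger's theorem with Kubota's formula. For $k=1$, it is equivalent to Theorem~\ref{thm:BHO} by the Kubota-type formula of Hug, Mussnig, and Ulivelli~\cite{HMU}.

\subsection*{Organization of the article}
Section~\ref{sec:tools} provides two reductions, one lowering the degree and one restoring translation invariance. We use them in Section~\ref{sec:rev} to prove Theorems~\ref{thm:rev} and~\ref{thm:SO}. Section~\ref{sec:KS} contains the proofs of Theorem~\ref{thm:kernel} and Corollary~\ref{cor:hyper}, and is not needed afterwards. In Section~\ref{sec:Had}, we construct the lifts and prove Theorem~\ref{thm:main}. The applications follow in Section~\ref{sec:app}.

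\section{Segments and moments}\label{sec:tools}

We begin with some classical facts, for which we refer to \cite[Ch.~6]{Sch}. By a theorem of McMullen, $\Val(\R^n)=\bigoplus_{i=0}^n\Val_i(\R^n)$. The first summand consists of the constants and the last is spanned by $V_n$. For $i\ge1$, every $\varphi\in\Val_i(\R^n)$ has a \emph{polarization} $\varphi(K_1,\dots,K_i)$, which is symmetric, continuous, Minkowski linear in each argument, and equal to $\varphi$ on the diagonal. It is a linear combination of values of $\varphi$ on Minkowski sums of the $K_l$, and $K\mapsto\varphi(K^{[j]},K_{j+1},\dots,K_i)$ belongs to $\Val_j(\R^n)$. In particular, elements of $\Val_1(\R^n)$ commute with Minkowski integrals of continuous families of bodies.

\begin{thm}[\cite{McM}]\label{thm:McM}
Let $n\ge2$. Every $\varphi\in\Val_{n-1}(\R^n)$ has the form $\varphi(K)=\int f\,dS_{n-1}(K,\cdot)$ with $f\in C(\S^{n-1})$, and $\varphi=0$ if and only if $f$ is linear.
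\end{thm}

We also use the following well-known consequence of Theorem~\ref{thm:KS}.

\begin{cor}\label{cor:KS}
Let $0\le i\le n-1$ and $\varphi\in\Val_i(\R^n)$. If $\varphi$ vanishes on all subspaces of dimension $i+1$, or if $\varphi$ is even and vanishes on all subspaces of dimension $i$, then $\varphi=0$.
\end{cor}

Finally, continuous valuations are bounded on bounded families of bodies, and for a closed convex set $C$, the map $K\mapsto K\cap C$ is continuous at every body meeting the interior of $C$ (see \cite[Sec.~1.8]{Sch}).

\subsection{Adding segments}
For $u\in\S^{n-1}$, put $\Delta_u\varphi(K)=\varphi(K+[0,u])-\varphi(K)$. On $\Val(\R^n)$, this is Alesker's pushforward along the projection onto $u^\perp$ (see~\cite{Ale11}). Its basic property requires invariance in one direction only.

\begin{lem}\label{lem:segment}
Let $\varphi$ be a continuous valuation that is invariant under translations by $\R u$. Then for all $K\in\K(\R^n)$ and $t\ge0$,
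\[
\varphi(K+t[0,u])=\varphi(K)+t\,\Delta_u\varphi(K)\qquad\text{and}\qquad\Delta_u\varphi(K)=\Delta_u\varphi(K|u^\perp).
\]
\end{lem}

\begin{proof}
The map $J\mapsto\varphi(K+J)$ belongs to $\Val(\R u)$, so it is an affine function of the length of $J$. This gives the first identity, and shows that $\Delta_u\varphi(K)$ does not change if a segment parallel to $u$ is added to $K$. We may therefore assume that $K$ contains $C=K|u^\perp$. Let $K^\pm=K\cap\{\pm\pair{u}{\cdot}\ge0\}$, so that $K^+\cap K^-=C$. The body $K+[0,u]$ is the union of $K^-$, $C+[0,u]$, and $K^++u$, and consecutive pieces meet in $C$ and $C+u$. Hence
\[
\varphi(K+[0,u])=\varphi(K^-)+\varphi(C+[0,u])+\varphi(K^+)-2\varphi(C)=\varphi(K)+\Delta_u\varphi(C).\qedhere
\]
\end{proof}

For $\varphi\in\Val_i(\R^n)$ with $i\ge1$, comparing coefficients of $t$ gives
\begin{equation}\label{eq:Delta}
\Delta_u\varphi(K)=i\,\varphi(K^{[i-1]},[0,u]),
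\end{equation}
so $\Delta_u\varphi\in\Val_{i-1}(\R^n)$. The next lemma is the counterpart of Theorem~\ref{thm:KS} under Alesker's Fourier transform (compare \cite{Ale11,BH}). We include a direct proof for continuous valuations.

\begin{lem}\label{lem:cosimple}
Let $2\le i\le n$ and $\varphi\in\Val_i(\R^n)$. If $\Delta_u\varphi=0$ for all $u\in\S^{n-1}$, then $\varphi=0$.
\end{lem}

\begin{proof}
This is clear for multiples of the volume. For $i<n$, Corollary~\ref{cor:KS} allows us to assume that $n=i+1\ge3$. Let $f$ be as in Theorem~\ref{thm:McM}, extended one-homogeneously to $\R^n$. For $K\in\K(u^\perp)$,
\[
0=\Delta_u\varphi(K)=\int_{\S^{n-1}\cap u^\perp}f\,dS^{u^\perp}_{n-2}(K,\cdot),
\]
so $f$ is linear on $u^\perp$. Any two vectors lie in a common hyperplane. Thus $f$ is linear on $\R^n$, and $\varphi=0$.
\end{proof}

\subsection{Restoring translation invariance}
Let $Z_r=\{(x,y):|x|\le r\}$ for $r>0$. For a continuous valuation $\varphi$ and a polynomial $q$ on $F$, define
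\begin{equation}\label{eq:moment}
\varphi_{r,q}(K)=\int_F\varphi\big((K+x)\cap Z_r\big)\,q(x)\,dx.
\end{equation}
These valuations are polynomial under translations along $F$, which allows an induction on the degree of the kind used by Alesker~\cite{Ale99}.

\begin{lem}\label{lem:moment}
Let $\varphi\ne0$ be a continuous valuation that is invariant under translations by $F^\perp$. Then there exist $r$ and $q$ such that $\varphi_{r,q}$ is a non-zero element of $\Val(\R^n)$.
\end{lem}

\begin{proof}
We may assume that $k\ge1$. The integrand in \eqref{eq:moment} is a valuation in $K$ and is invariant under translations of $K$ by $F^\perp$. It is bounded and compactly supported in $x$, locally uniformly in $K$. It is continuous at $(K,x)$ unless $x$ lies in the boundary, relative to $F$, of $(r\BB\cap F)-K|F$, which is a null set. By dominated convergence, $\varphi_{r,q}$ is a continuous valuation.

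Choose $K$ with $\varphi(K)\neq0$, and $r$ such that $K$ lies in the interior of $Z_r$. The function $x\mapsto\varphi((K+x)\cap Z_r)$ is continuous and non-zero at the origin. By the Weierstrass approximation theorem, it is not orthogonal to all polynomials. Let $q$ have minimal degree among the polynomials with $\varphi_{r,q}\ne0$. For $z\in F$, the polynomial $q_z=q(\cdot-z)-q$ is zero or has smaller degree. Hence $\varphi_{r,q}(\cdot+z)-\varphi_{r,q}=\varphi_{r,q_z}=0$.
\end{proof}

\section{Determination by bodies of revolution}\label{sec:rev}

In this section, we prove Theorems~\ref{thm:rev} and~\ref{thm:SO} by passing to hyperplanes. For $u\in\S^{n-1}$, let $W_u=F^\perp\cap u^\perp$. The stabilizer of $u$ in $\OO(m)$ is $\OO(W_u)$. Its action on $u^\perp$ is of the same type as that of $\OO(m)$ on $\R^n$, with $(k,m)$ replaced by $(k-1,m)$ if $u\in F$, and by $(k,m-1)$ otherwise.

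\subsection{The uniqueness theorem}
The main observation is that the projections of bodies of revolution account for all bodies of revolution in $u^\perp$, even if $u$ is oblique to the axis.

\begin{lem}\label{lem:project}
Let $u\in\S^{n-1}$. Every $\OO(W_u)$ invariant body in $u^\perp$ is a limit of bodies $R'\in\K(u^\perp)$ such that $(R'+r\BB)|u^\perp=R|u^\perp$ for some $r>0$ and some body of revolution $R$.
\end{lem}

\begin{proof}
Bodies with smooth support function and positive radii of curvature are dense in $\K(u^\perp)$, and every function that is sufficiently $C^2$-close to such a support function is again a support function. Approximating by polynomials and averaging over $\OO(W_u)$, we see that it suffices to consider bodies $R'$ whose support function agrees on $\S^{n-1}\cap u^\perp$ with an $\OO(W_u)$ invariant polynomial $q$ on $u^\perp$.

We claim that $q$ extends to an $\OO(m)$ invariant polynomial $Q$ on $\R^n$. If $u\in F$, compose $q$ with the projection onto $u^\perp$. Otherwise, $u=(v,w)$ with $w\ne0$. For $(x,y)\in u^\perp$, we have $\pair{y}{w}=-\pair{x}{v}$, so $x$ and $y'=y|W_u$ are linear coordinates on $u^\perp$. By invariance, $q$ is a polynomial in $x$ and
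\[
|y'|^2=|y|^2-\pair{x}{v}^2/|w|^2.
\]
The right side is $\OO(m)$ invariant, which proves the claim. For large $r$, the function $Q+r$ on $\S^{n-1}$ is the support function of a body of revolution $R$. Its restriction to $\S^{n-1}\cap u^\perp$ is $h_{R'}+r$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rev}]
Let $\varphi$ be axial and vanish on bodies of revolution. The valuations $\varphi_{r,q}$ have the same properties, so by Lemma~\ref{lem:moment}, we may assume that $\varphi\in\Val(\R^n)$. The properties also pass to homogeneous components, so let $\varphi\in\Val_i(\R^n)$. We use induction on $i$, for all $k$ and $m$ at once. For $m=0$, where every body is a body of revolution, and for $i=0$, there is nothing to prove.

Let $i\ge1$. The polarization of $\varphi$ vanishes on tuples of bodies of revolution. Let $\overline K$ be the Minkowski average of the bodies $\vartheta K$, $\vartheta\in\OO(m)$. For every $K$ and every body of revolution $R$, invariance gives
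\begin{equation}\label{eq:average}
\varphi(R^{[i-1]},K)=\varphi(R^{[i-1]},\overline K)=0.
\end{equation}
As in \cite[Prop.~3.2]{BHO}, this settles the case $i=1$.

Let $i\ge2$, $u\in\S^{n-1}$, and $\chi=\Delta_u\varphi$. By \eqref{eq:Delta} and \eqref{eq:average}, $\chi$ vanishes on bodies of revolution. If $R'$, $R$, and $r$ are as in Lemma~\ref{lem:project}, then Lemma~\ref{lem:segment} yields
\[
\chi(R'+s\BB)=\chi(R+(s-r)\BB)=0,\qquad s\ge r.
\]
The left side is a polynomial in $s\ge0$, so $\chi(R')=0$. By continuity, $\chi$ vanishes on all $\OO(W_u)$ invariant bodies in $u^\perp$. The restriction of $\chi$ to $u^\perp$ is $\OO(W_u)$ invariant and has degree $i-1$, so it is zero by the induction hypothesis. By Lemma~\ref{lem:segment}, $\chi=0$. Since $u$ was arbitrary, Lemma~\ref{lem:cosimple} shows that $\varphi=0$.
\end{proof}

\subsection{The role of reflections}
Call a valuation \emph{chiral} if $\varphi(\vartheta K)=\det(\vartheta)\varphi(K)$ for all $\vartheta\in\OO(m)$. Every $\SO(m)$ invariant valuation is the sum of an $\OO(m)$ invariant and a chiral one, and chiral valuations vanish on bodies of revolution.

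\begin{proof}[Proof of Theorem~\ref{thm:SO}]
Let $\varphi\in\Val_i(\R^n)$ be chiral. First, we show by induction on $i$ that $\varphi=0$ if $i<m$. This is clear for $i=0$. For $i=1$, we have $m\ge2$, so the Minkowski average of any body over $\SO(m)$ is a body of revolution, and $\varphi=0$. For $i\ge2$, the restriction of $\Delta_u\varphi$ to $u^\perp$ is chiral with respect to $\OO(W_u)$, and $i-1<\dim W_u$. It vanishes by induction, and Lemmas~\ref{lem:segment} and~\ref{lem:cosimple} give $\varphi=0$.

Next, we show by induction on $n$ that $\varphi=0$ if $i>k$. This is clear for $i=n$, so let $k<i<n$. Then $m\ge2$, and $W_u\neq\{0\}$ for every $u$. The restriction of $\varphi$ to $u^\perp$ is chiral for an axis of dimension at most $k$, so it vanishes by induction. By Theorem~\ref{thm:KS}, $\varphi(K)=\int f\,dS_{n-1}(K,\cdot)$ for some continuous $f$. If we choose $f$ orthogonal to the linear functions, then it is unique, and hence $f\circ\vartheta=\det(\vartheta)f$. Every $u\in\S^{n-1}$ is fixed by a reflection in $\OO(W_u)$, so $f=0$.

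If $k<m$, these two cases cover all degrees. The operation \eqref{eq:moment} preserves chirality, so the second assertion of the theorem follows from Lemma~\ref{lem:moment}.

It remains to give an example for $m\le i\le k$. Choose an $i$-dimensional subspace $U\subseteq F$ and a linear isometric embedding $J:F^\perp\to U$. Let $A(x,y)=x|U+Jy$ and
\[
\varphi(K)=\int_{\SO(m)}V_i(A\vartheta K)\,d\vartheta.
\]
This is an $\SO(m)$ invariant element of $\Val_i(\R^n)$. Let $0<\varepsilon<1$, let $C$ be a unit cube in $U$, and let $K=\{(x,\varepsilon J^*x):x\in C\}$. For $\sigma\in\OO(m)$, we have $A\vartheta\sigma K=(\mathrm{id}+\varepsilon J\vartheta\sigma J^*)C$, and thus
\[
\varphi(\sigma K)=\int_{\SO(m)}\det\nolimits_{F^\perp}(\mathrm{id}+\varepsilon\vartheta\sigma)\,d\vartheta=1+\varepsilon^m\det\sigma.
\]
Here we expanded the determinant into traces of exterior powers and used that $\bigwedge^lF^\perp$ contains no non-zero $\SO(m)$ invariant vector for $0<l<m$. Hence $\varphi$ is not $\OO(m)$ invariant.
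\end{proof}

\section{The Klain--Schneider theorem without symmetry}\label{sec:KS}

In this section, we prove Theorem~\ref{thm:kernel}. For $k=0$, it is Klain's part of Corollary~\ref{cor:KS}, so we assume that $k\ge1$. Radon and Fourier transforms have been used for related questions on convex functions by Colesanti, Ludwig, and Mussnig~\cite{CLM} and by Knoerr~\cite{KnoU}. The distributions arising there have compact support in an open hemisphere (see~\cite{KnoS}). Here we also have to control the behavior near $F^\perp$.

We identify functions on $\S^{n-1}$ with their one-homogeneous extensions. Polarizations extend multilinearly to differences of support functions, and so in particular to $C^\infty(\S^{n-1})$. Let $\mathcal S$ be the space of smooth functions on $\S^{n-1}$ that vanish in a neighborhood of $\S^{n-1}\cap F^\perp$.

\subsection{Degree one}

\begin{lem}\label{lem:ridge}
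If $\mu\in\Val_1(\R^n)$ vanishes on $F\oplus\R w$ for every unit vector $w\in F^\perp$, then $\mu(f)=0$ for all $f\in\mathcal S$.
\end{lem}

\begin{proof}
For unit vectors $\theta\in F$, the functions $f(\theta,\cdot)$ on $F^\perp$ are smooth, with uniformly bounded supports. Let $\hat f(\theta,\cdot)$ be their Fourier transforms. Fourier inversion in polar coordinates gives
\[
f(\theta,y)=\int_{\S^{n-1}\cap F^\perp}q_w(\theta,\pair{y}{w})\,dw,\qquad
q_w(\theta,\tau)=\frac1{(2\pi)^{m}}\operatorname{Re}\int_0^\infty\hat f(\theta,rw)\,\mathrm e^{\mathrm ir\tau}r^{m-1}\,dr.
\]
Differentiating $l$ times in $\tau$ produces a factor $r^l$. We may then integrate by parts $l+1$ times, with no boundary terms in the first $l$ steps. Hence, uniformly in $w$ and $\theta$,
\begin{equation}\label{eq:symbol}
|\nabla_\theta^a\partial_\tau^lq_w(\theta,\tau)|\le C(1+|\tau|)^{-1-l},\qquad a+l\le2.
\end{equation}

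Define a one-homogeneous function on $F\times\R$ by $H_w(x,t)=|x|\,q_w(x/|x|,t/|x|)$ for $x\ne0$ and $H_w(0,t)=0$. At points with $|x|=1$, its derivatives up to order two are sums of bounded multiples of $t^{l'}\nabla_\theta^a\partial_\tau^lq_w$ with $l'\le l$. By \eqref{eq:symbol} and homogeneity, for $x\neq0$,
\[
|H_w|\le\frac{C|x|^2}{|x|+|t|},\qquad|\nabla H_w|\le\frac{C|x|}{|x|+|t|},\qquad|\nabla^2H_w|\le\frac{C}{|x|+|t|}.
\]
In particular, $H_w$ is of class $C^1$ away from the origin. Its Hessian annihilates the radial direction, so there is a constant $c$, independent of $w$, such that $H_w+c|\cdot|$ has positive semidefinite Hessian on $\{x\ne0\}$. This function is therefore convex on every line that misses the origin and meets $\{x=0\}$ at most once. By continuity, it is convex.

Let $B_w$ be the unit ball of $F\oplus\R w$. We have shown that $H_w(x,\pair{y}{w})+c\,h_{B_w}(x,y)$ is the support function of a body $K_w\subseteq F\oplus\R w$, which depends continuously on $w$. Since $f=\int(h_{K_w}-c\,h_{B_w})\,dw$, we obtain $\mu(f)=\int(\mu(K_w)-c\,\mu(B_w))\,dw=0$.
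\end{proof}

\begin{lem}\label{lem:support}
If $\mu\in\Val_1(\R^n)$ vanishes on $\mathcal S$, then $\mu(K)=\mu(K|F^\perp)$ for all $K\in\K(\R^n)$.
\end{lem}

\begin{proof}
Suppose that the support functions of two bodies agree near $\S^{n-1}\cap F^\perp$. Averaging their rotated copies with a smooth probability density on $\SO(n)$, supported near the identity, gives nearby bodies whose support functions differ by an element of $\mathcal S$. Hence $\mu$ takes the same value on the two bodies.

Let $P=K|F^\perp$ and $K_s=K+s(\BB\cap F)$, with $s$ so large that $P\subseteq K_s$. Since $h_{K_s}=h_P$ on $F^\perp$, the above applies to $\operatorname{conv}(K_s\cup(P+\varepsilon\DD))$ and $P+\varepsilon\DD$ for every $\varepsilon>0$. Letting $\varepsilon\to0$ gives $\mu(K)+s\,\mu(\BB\cap F)=\mu(P)$. This holds for all large $s$, so $\mu(K)=\mu(P)$.
\end{proof}

\subsection{Higher degrees}
The distribution that Goodey and Weil~\cite{GW} associate with $\varphi\in\Val_i(\R^n)$ is supported on the diagonal, as was shown by Alesker~\cite{Ale00}. We use this in the following form: $\varphi(f_1,\dots,f_i)=0$ whenever $f_1,\dots,f_i\in C^\infty(\S^{n-1})$ and two of these functions have disjoint supports.

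\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
The restriction of an odd $\chi\in\Val_i(F^\perp)$ to an $i$-dimensional subspace is odd and a multiple of the volume, hence zero. So the condition is sufficient.

Conversely, let $\varphi$ vanish on all $(k+i)$-dimensional subspaces containing $F$. If $K_l\subseteq F\oplus\R w_l$ with $w_l\in F^\perp$ for $1\le l\le i$, then these bodies lie in a common such subspace, so $\varphi(K_1,\dots,K_i)=0$. Applying Lemma~\ref{lem:ridge} to one argument after the other, we obtain $\varphi(f_1,\dots,f_i)=0$ for all $f_1,\dots,f_i\in\mathcal S$.

Now let $f\in\mathcal S$ and $g_2,\dots,g_i\in C^\infty(\S^{n-1})$. Choose $\zeta\in\mathcal S$ equal to one near the support of $f$ in $\S^{n-1}$. By the diagonal support property,
\[
\varphi(f,g_2,\dots,g_i)=\varphi(f,\zeta g_2,\dots,\zeta g_i)=0.
\]
By approximation, $\varphi(f,K_2,\dots,K_i)=0$ for arbitrary bodies $K_2,\dots,K_i$. Lemma~\ref{lem:support} and the symmetry of the polarization allow us to replace every argument by its projection onto $F^\perp$. Thus $\varphi(K)=\chi(K|F^\perp)$, where $\chi$ is the restriction of $\varphi$ to $F^\perp$. Since $\chi$ vanishes on all $i$-dimensional subspaces, so does its even part. This part is zero, trivially if $i=m$ and by Corollary~\ref{cor:KS} otherwise.
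\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyper}]
A valuation vanishes on a subspace if and only if its homogeneous components do, so we treat the degrees separately. Every subspace of dimension at most $n-2$ lies in a hyperplane containing $e_n$. By Corollary~\ref{cor:KS}, the components of degree at most $n-3$ must be zero. In degree $n-2$, Theorem~\ref{thm:kernel} with $F=\R e_n$ and Theorem~\ref{thm:McM} in $e_n^\perp$ give exactly the last term of the formula. A valuation of degree $n-1$ with kernel $f$ takes the value $(f(u)+f(-u))V_{n-1}(K)$ on $K\in\K(u^\perp)$, which gives the condition on $f$. In degree $n$, there is no condition.
\end{proof}

\section{The Hadwiger type theorem for axial valuations}\label{sec:Had}

By Theorem~\ref{thm:rev}, identities between axial valuations need only be checked on bodies of revolution. Such a body and its \emph{meridian} $L=R\cap M$ have the form
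\[
R=\{(x,y):x\in R|F,\ |y|\le\rho(x)\},\qquad L=\{(x,t):x\in R|F,\ |t|\le\rho(x)\},
\]
with a concave function $\rho\ge0$. For $\tau\in\R$, we put
\[
L_\tau=\{(x,t):x\in R|F,\ |t|\le\rho(x)-\tau\}.
\]
If $\tau\le0$, then $L_\tau=L+|\tau|I$, where $I=[-e,e]$.

\subsection{The Steiner-type formula}

\begin{prop}\label{prop:lift}
For every $\psi\in\V$, there are axial valuations $\psi^{(0)},\dots,\psi^{(m)}$ such that \eqref{eq:Steiner} holds for all $K\in\K(\R^n)$. On a body of revolution $R$ with meridian $L$, they take the values
\begin{equation}\label{eq:lift}
\begin{gathered}
\psi^{(0)}(R)=\psi(L|F+I),\qquad\psi^{(1)}(R)=\psi(L),\\
\psi^{(j)}(R)=\frac1{(j-2)!}\int_0^\infty\tau^{j-2}\,\psi(L_\tau)\,d\tau,\qquad 2\le j\le m.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi_s(K)$ denote the left side of \eqref{eq:Steiner}. We first show that $\Phi_s$ is an axial valuation. Suppose that $K\cup K'$ is convex. Clearly $(K\cup K')_{p,s}=K_{p,s}\cup K'_{p,s}$. A segment from $(x,y)\in K$ to $(x,y')\in K'$ meets $K\cap K'$, so also $(K\cap K')_{p,s}=K_{p,s}\cap K'_{p,s}$. Thus $K\mapsto\psi(K_{p,s})$ is a valuation.

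The set $K_{p,s}$ is a projection of the intersection of $K\times[-s,s]$ with the convex set $\{(x,y,t):|t|+|y-p|\le s\}$. Hence $\psi(K_{p,s})$ is continuous at $(K,p)$ unless $p$ has distance exactly $s$ from $K|F^\perp$, and it vanishes if the distance is larger. By dominated convergence, $\Phi_s$ is continuous. It is axial because $(\gamma K)_{\gamma p,s}=K_{p,s}$ for every isometry $\gamma$ of $F^\perp$.

Next, we compute $\Phi_s(R)$. Let $G(\tau)=\psi(L_\tau)$. This function is locally bounded, continuous for $\tau<\max\rho$, and zero for $\tau>\max\rho$. By Lemma~\ref{lem:segment},
\begin{equation}\label{eq:G}
G(\tau)=\psi(L)+|\tau|\,\psi(L|F+I),\qquad\tau\le0.
\end{equation}
The distance from $p$ to the fiber of $R$ over $x$ is $\max\{|p|-\rho(x),0\}$, so
\[
R_{p,s}=L_{|p|-s}\cap\{|t|\le s\}.
\]
The remaining pieces $L_{|p|-s}\cap\{\pm t\ge s\}$ are translates, along $e$, of the two halves $L_{|p|}\cap\{\pm t\ge0\}$ of $L_{|p|}$. Since $\psi$ vanishes on all translates of $F$, the valuation property gives $\psi(R_{p,s})=G(|p|-s)-G(|p|)$. In polar coordinates,
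\begin{align*}
\frac{\Phi_s(R)}{m\kappa_m}
&=\int_{-s}^0G(\tau)(\tau+s)^{m-1}\,d\tau+\int_0^\infty G(\tau)\big((\tau+s)^{m-1}-\tau^{m-1}\big)\,d\tau\\
&=\frac{s^{m+1}}{m(m+1)}\psi(L|F+I)+\frac{s^m}{m}\psi(L)+\sum_{j=2}^m\binom{m-1}{j-2}s^{m+1-j}\int_0^\infty\tau^{j-2}G(\tau)\,d\tau.
\end{align*}
This is \eqref{eq:Steiner} for $K=R$, with the coefficients \eqref{eq:lift}.

For general $K$, define $\psi^{(0)}(K),\dots,\psi^{(m)}(K)$ by solving the Vandermonde system \eqref{eq:Steiner} for $s=1,\dots,m+1$. The resulting functions are linear combinations of $\Phi_1,\dots,\Phi_{m+1}$, so they are axial valuations, and they satisfy \eqref{eq:lift}. For every $s>0$, both sides of \eqref{eq:Steiner} are now axial valuations that agree on bodies of revolution. By Theorem~\ref{thm:rev}, they are equal.
\end{proof}

\subsection{Adding the disk}
Let $\varphi$ be axial. For fixed $K$, the map $C\mapsto\varphi(K+C)$ belongs to $\Val(F^\perp)$, so $\varphi(K+s\DD)$ is a polynomial in $s\ge0$ of degree at most $m$. We put
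\[
\Lambda\varphi(K)=\frac{d}{ds}\Big|_{s=0^+}\varphi(K+s\DD).
\]
This is a fixed linear combination of the values $\varphi(K+l\DD)$, $0\le l\le m$, so $\Lambda\varphi$ is again axial. We say that $\varphi$ \emph{factors through $F$} if $\varphi(K)=\varphi(K|F)$ for all $K$. In that case, $\Lambda\varphi=0$. By Theorem~\ref{thm:rev}, it suffices to verify this property on bodies of revolution. In particular, $\psi^{(0)}$ factors through $F$.

\begin{lem}\label{lem:Lambda}
If $\varphi$ is axial, then $\Lambda^m\varphi$ factors through $F$. If $\psi\in\V$ and $1\le j\le m$, then $\Lambda\psi^{(j)}=\psi^{(j-1)}$.
\end{lem}

\begin{proof}
The component of degree $m$ of $C\mapsto\varphi(K+C)$ is $c(K)V_m$ for some $c(K)\in\R$, and $\Lambda^m\varphi=m!\,\kappa_m\,c$. Let $w_1,\dots,w_m$ be an orthonormal basis of $F^\perp$. Then $c(K)$ is the coefficient of $t_1\cdots t_m$ in $\varphi(K+\sum_lt_l[0,w_l])$, so $c=\Delta_{w_1}\cdots\Delta_{w_m}\varphi$. These operators commute. By Lemma~\ref{lem:segment}, $c(K)=c(K|w_l^\perp)$ for every $l$, and thus $c(K)=c(K|F)$.

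We verify the second claim on a body of revolution $R$. The meridian of $R+s\DD$ is $L_{-s}$. For $j=1$, the claim follows from \eqref{eq:G}. For $j\ge2$, it follows by differentiating
\[
\psi^{(j)}(R+s\DD)=\frac1{(j-2)!}\int_{-s}^\infty(\tau+s)^{j-2}G(\tau)\,d\tau.\qedhere
\]
\end{proof}

The next lemma produces the elements of $\V$ in Theorem~\ref{thm:main}. Meridians are symmetric about $F$. To reach all bodies in $M$, we revolve their upper and lower boundaries separately.

\begin{lem}\label{lem:extend}
Let $\eta$ be an axial valuation such that $\Lambda\eta$ factors through $F$. Then there exists $\psi\in\V$ such that $\eta-\psi^{(1)}$ factors through $F$.
\end{lem}

\begin{proof}
Since $\frac{d}{ds}\eta(K+s\DD)=\Lambda\eta(K+s\DD)=\Lambda\eta(K|F)$, we have
\begin{equation}\label{eq:affine}
\eta(K+s\DD)=\eta(K)+s\,\Lambda\eta(K|F),\qquad s\ge0.
\end{equation}
For $L\in\K(M)$ and $s\ge\max\{|t|:(x,t)\in L\}$, let
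\[
R^\pm(L,s)=\{(x,y):\ |y|\le s\pm t\text{ for some $t$ with }(x,t)\in L\}.
\]
These are bodies of revolution with support functions $(\xi,\zeta)\mapsto h_L(\xi,\pm|\zeta|)+s|\zeta|$ and projection $L|F$. Define
\begin{equation}\label{eq:extend}
\psi(L)=\tfrac12\eta(R^+(L,s))+\tfrac12\eta(R^-(L,s))-s\,\Lambda\eta(L|F)-\eta(L|F).
\end{equation}
We have $R^\pm(L,s+s')=R^\pm(L,s)+s'\DD$ for $s'\ge0$. By \eqref{eq:affine}, the right side of \eqref{eq:extend} does not depend on $s$, so we may use one value of $s$ for any bounded family of bodies.

The maps $L\mapsto R^\pm(L,s)$ and $L\mapsto L|F$ are continuous. By the segment argument in the proof of Proposition~\ref{prop:lift}, they preserve the union and the intersection of two bodies with convex union. Hence $\psi$ is a continuous valuation. The reflection $t\mapsto-t$ interchanges $R^+$ and $R^-$. For $c\in\R$ and large $s$, we have $R^\pm(L+ce,s)=R^\pm(L,s\pm c)$, so $\psi(L+ce)=\psi(L)$ by \eqref{eq:affine}. If $L\subseteq F$, the choice $s=0$ gives $\psi(L)=0$. Thus $\psi\in\V$.

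If $L$ is the meridian of a body of revolution $R$, then $R^\pm(L,s)=R+s\DD$. Consequently, $\psi^{(1)}(R)=\psi(L)=\eta(R)-\eta(R|F)$, which proves the claim.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:lift}, the right side of \eqref{eq:main} is always an axial valuation.

Conversely, let $\varphi$ be axial, and suppose that $\Lambda^j\varphi$ factors through $F$ for some $1\le j\le m$. Apply Lemma~\ref{lem:extend} to $\eta=\Lambda^{j-1}\varphi$, and call the resulting valuation $\psi_j$. By Lemma~\ref{lem:Lambda},
\[
\Lambda^{j-1}\big(\varphi-\psi_j^{(j)}\big)=\eta-\psi_j^{(1)},
\]
which factors through $F$. By the same lemma, we can start with $j=m$. Repeating the step with $\varphi-\psi_j^{(j)}$ in place of $\varphi$, we obtain $\psi_m,\dots,\psi_1\in\V$ such that $\varphi-\sum_j\psi_j^{(j)}$ factors through $F$. This is \eqref{eq:main}.

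For uniqueness, suppose that the right side of \eqref{eq:main} is zero. By \eqref{eq:lift}, the lifts of order $j\ge1$ vanish on $F$, so $\psi_0=0$. Suppose that some $\psi_j$ is non-zero, and take $j$ maximal. Applying $\Lambda^{j-1}$ and Lemma~\ref{lem:Lambda}, we find that $\psi_j^{(1)}$ factors through $F$. Thus $\psi_j(L)=\psi_j(L|F)=0$ for every meridian $L$. Theorem~\ref{thm:rev}, applied in $M$, gives $\psi_j=0$, a contradiction.

Finally, let $T$ be a translation by a vector of $F$, and let $\delta_\lambda$ be the dilation by $\lambda>0$. From \eqref{eq:lift} and Theorem~\ref{thm:rev},
\[
\psi^{(j)}\circ T=(\psi\circ T)^{(j)}\qquad\text{and}\qquad\psi^{(j)}\circ\delta_\lambda=\lambda^{j-1}(\psi\circ\delta_\lambda)^{(j)},\qquad 1\le j\le m.
\]
By uniqueness, $\varphi$ is translation invariant if and only if all $\psi_j$ are. Likewise, $\varphi$ has degree $i$ if and only if $\psi_0$ has degree $i$ and $\psi_j$ has degree $i-j+1$ for $j\ge1$.
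\end{proof}

The proof also gives a quantitative form of Theorem~\ref{thm:rev} for the norm $\|\varphi\|=\sup\{|\varphi(K)|:K\subseteq\BB\}$. Let $N(\varphi)$ be the same supremum, taken over bodies of revolution only.

\begin{cor}
There is a constant $C_n$ such that $\|\varphi\|\le C_nN(\varphi)$ for all $\OO(m)$ invariant $\varphi\in\Val(\R^n)$.
\end{cor}

\begin{proof}
Since $\lambda\mapsto\varphi(\lambda K)$ is a polynomial of degree at most $n$, replacing $\BB$ by a fixed larger ball changes either supremum by a bounded factor. Hence $N(\Lambda\varphi)\le CN(\varphi)$, and \eqref{eq:extend} with $s=1$ gives $\|\psi\|\le CN(\eta)$. The construction in Proposition~\ref{prop:lift} gives $\|\psi^{(j)}\|\le C\|\psi\|$ for translation-invariant $\psi$. Following the $m$ steps of the preceding proof, we get $\|\psi_j\|\le CN(\varphi)$ for $j\ge1$. Since $\psi_0$ is the restriction of $\varphi$ to $F$, the claim follows from \eqref{eq:main}.
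\end{proof}

\section{Applications}\label{sec:app}

\subsection{Mixed area measures with the disk}
Let $k\ge1$. If $g\in C(\S^{n-1})$ is $\OO(m)$ invariant and vanishes on $\S^{n-1}\cap F^\perp$, then
\[
\psi_g(L)=\int_{\S^{n-1}\cap M}g\,dS_k^M(L,\cdot)
\]
belongs to $\V_k$. Every element of $\V_k$ arises in this way. Indeed, its kernel from Theorem~\ref{thm:McM} can be chosen even in $t$, and the kernel then vanishes at $\pm e$ because the valuation vanishes on $F$. The function $g$ is unique up to $\pair{v}{\cdot}$ with $v\in F$. The space $\V_{k+1}$ is spanned by the volume $V_{k+1}$ of $M$.

\begin{prop}\label{prop:explicit}
For $1\le j\le m$, $g$ as above, and $K\in\K(\R^n)$,
\begin{align*}
\psi_g^{(j)}(K)&=\frac{2\,(n-1)!}{m!\,\kappa_m\,(k+j-1)!}\int_{\S^{n-1}}g\,dS_{k+j-1}(K,\DD,\cdot),\\
V_{k+1}^{(j)}(K)&=\frac{2\,n!}{m!\,\kappa_m\,(k+j)!}\,V(K^{[k+j]},\DD^{[m-j]}).
\end{align*}
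\end{prop}

\begin{proof}
It suffices to treat $j=m$, since the other cases follow by applying $\Lambda^{m-j}$. By Theorem~\ref{thm:rev} and continuity, we may assume that $K=R$ is a body of revolution with interior points. Let $\nu$ denote the outer unit normal of its meridian $L$. For $0\le\tau<\max\rho$, the boundary of $L_\tau$ consists of translates of the sets $\partial L\cap\{\pm t>\tau\}$ and an $\mathcal H^k$-null set. So $\psi_g(L_\tau)=\int_{\partial L\cap\{|t|>\tau\}}g(\nu)\,d\mathcal H^k$, and \eqref{eq:lift} gives
\[
\psi_g^{(m)}(R)=\frac1{(m-1)!}\int_{\partial L}g(\nu)|t|^{m-1}\,d\mathcal H^k=\frac{2}{m!\,\kappa_m}\int_{\S^{n-1}}g\,dS_{n-1}(R,\cdot),
\]
where the last step uses polar coordinates in $F^\perp$. Similarly, $V_{k+1}(L_\tau)=2\int_{R|F}\max\{\rho-\tau,0\}\,dx$, and therefore
\[
V_{k+1}^{(m)}(R)=\frac2{m!}\int_{R|F}\rho^m\,dx=\frac{2}{m!\,\kappa_m}V_n(R).\qedhere
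\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disk}]
We sort the terms of \eqref{eq:main} by their index $j\in\{0,\dots,m\}$. Those with $j<i-k$ vanish for reasons of degree, and those with $j>i-k+1$ form the sum in \eqref{eq:disk}. The term with $j=i-k$ is an arbitrary multiple of
\[
V(K^{[i]},\DD^{[n-i]})=\frac1n\int_{\S^{n-1}}h_{\DD}\,dS_i(K,\DD,\cdot).
\]
For $i>k$, this follows from Proposition~\ref{prop:explicit}. For $i=k$, it holds because this mixed volume is a positive multiple of $V_k(K|F)$. By the same proposition, the term with $j=i-k+1$ is $\int g_0\,dS_i(K,\DD,\cdot)$, where $g_0$ is an arbitrary continuous invariant function vanishing on $\S^{n-1}\cap F^\perp$.

Every invariant $g$ is constant on $\S^{n-1}\cap F^\perp$, where $h_\DD=1$, so it has a unique decomposition $g=g_0+c\,h_\DD$. Existence and uniqueness now follow from Theorem~\ref{thm:main}.
\end{proof}

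\subsection{The Kubota-type representation}

\begin{proof}[Proof of Corollary~\ref{cor:Kubota}]
We may assume that $e\in E$. In the representation \eqref{eq:main} of $\varphi$, we have $\psi_j=0$ for $j>i$. Hence the same data $\psi_0,\dots,\psi_i$ define an $\OO(E)$ invariant valuation $\mu\in\Val_i(F\oplus E)$, by Theorem~\ref{thm:main} applied in $F\oplus E$.

If $R\subseteq\R^n$ is a body of revolution, then $R|(F\oplus E)$ is the body of revolution in $F\oplus E$ with the same meridian. The values \eqref{eq:lift} depend only on the meridian and not on $m$, so $\varphi(R)=\mu(R|(F\oplus E))$. Thus the asserted formula holds for bodies of revolution, and by Theorem~\ref{thm:rev}, for all bodies. Conversely, the formula prescribes $\mu$ on all bodies of revolution in $F\oplus E$, so $\mu$ is unique, again by Theorem~\ref{thm:rev}.
\end{proof}

\end{document}
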